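# A twist proof of the $C^0$-rigidity of Legendrian knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimitroglou Rizell and Sullivan proved that if a homeomorphism of a contact 3-manifold is a $C^0$-limit of contactomorphisms and takes a Legendrian knot to a smooth knot, then the image is Legendrian and contactomorphic to the original. We give a short proof that derives both assertions from one fact: such limits preserve the contact framing of Legendrian knots. The image can have no transverse point, because near such a point an explicit contact map fixes the knot and changes the framing by one.

## 1. Introduction

Let $(M,\xi)$ be a co-orientable contact 3-manifold, open or closed. Convergence of maps means uniform convergence on compact sets.

**Theorem.** *Let $\varphi_k$ be contactomorphisms of $(M,\xi)$ converging to a homeomorphism $\varphi$. Let $\Lambda$ be a Legendrian knot, and put $K=\varphi(\Lambda)$.*

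*(a) Every smooth arc contained in $K$ is Legendrian. In particular, if $K$ is a smooth knot, then it is Legendrian.*

*(b) Suppose that $K$ is a smooth knot, and let $V$ be a neighbourhood of $K$. For all large $k$, a contact isotopy compactly supported in $V$ takes $\varphi_k(\Lambda)$ to $K$. In particular, some contactomorphism of $M$ takes $\Lambda$ to $K$.*

This contains both assertions of the main theorem of Dimitroglou Rizell and Sullivan [DRS1, Theorem D].

### Previous proofs

The known proofs that $K$ is Legendrian are the following.

- The original proof [DRS1, §§2–4] develops a theory of contact squeezing. It squeezes an arbitrary non-Legendrian knot onto a transverse knot in several stages, proves that squeezing is transitive, and proves a non-squeezing theorem by estimating relative Thurston–Bennequin numbers.
- Stokić [S] shows that non-Legendrian knots are "nearly Reeb invariant" and applies the contact interlinking theorem of Entov and Polterovich.
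- Dimitroglou Rizell and Sullivan [DRS2] treat all dimensions. They construct positive loops of closed non-Legendrians and apply the theorems of Colin–Ferrand–Pushkar and Chernov–Nemirovski that exclude such loops for the zero section of a jet space.
- Asano, Ike, Kuo and Li [AIKL] use microlocal sheaf theory. They treat coisotropic submanifolds of cosphere bundles and also obtain local statements.

To my knowledge, the only proof that $K$ is contactomorphic to $\Lambda$ is the one in [DRS1, §5]. It is a further argument, carried out once $K$ is known to be Legendrian. It uses the three classical theorems (A), (B), (C) stated in Section 2.

### What is new

The new step is a direct reduction of (a) to the invariance of the contact framing, which is needed for (b) in any case. The reduction consists of the single formula (3), applied near one point of $K$. It replaces the squeezing theory, the Reeb-invariant neighbourhoods and the positive loops. No holomorphic curves, generating functions or sheaves are used. The rest of $K$ is left untouched and need not even be smooth.

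Three ideas come from [DRS1, §5]: recognising a core circle by a fundamental group, applying Bennequin's inequality to both a map and its inverse, and finishing with (C). We prove what we need in a shorter form and use no result of that paper. Transporting a construction near $K$ back to $\Lambda$ is also the strategy of [S] and [DRS2]. Formula (3) is a localised version of the familiar map that twists a neighbourhood of a transverse circle, which appears for example in [EKP].

## 2. Background

Contact 3-manifolds are oriented by $\alpha\wedge d\alpha$, where $\alpha$ is a contact form. Every contact embedding preserves this orientation, whether or not it preserves the co-orientation. We use the standard neighbourhood theorems for Legendrian knots and transverse arcs, and the Legendrian isotopy extension theorem [G, §2.5 and Theorem 2.6.2].

Let $J=J^1S^1=S^1\times\mathbb R^2$, with coordinates $(q,p,z)$ and contact form $dz-p\,dq$. Define tubes and oriented Legendrian loops by
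$$T_r=\{p^2+z^2<r^2\},\qquad \Lambda_c(q)=(q,0,c).$$
The dilations $\delta_t(q,p,z)=(q,tp,tz)$, $t>0$, are contactomorphisms. Hence every Legendrian knot has arbitrarily small neighbourhoods contactomorphic to $T_1$, with the knot corresponding to $\Lambda_0$. The contactomorphism $(q,p,z)\mapsto(-q,-p,z)$ lets us match either orientation of the knot.

We regard $J$ as a subset of the standard contact sphere $S^3\subset\mathbb C^2$. Explicitly, put $e(q)=(\cos q,\sin q)$. The map
$$(q,p,z)\longmapsto x+iy=e(q)+i\big(z\,e(q)+\tfrac12p\,e'(q)\big)$$
pulls $x\cdot dy-y\cdot dx$ back to $dz-p\,dq$. Followed by radial projection, it is a contactomorphism from $J$ onto $S^3\setminus A$, where $A=S^3\cap i\mathbb R^2$. Linking numbers $\operatorname{lk}$, Thurston–Bennequin numbers $\operatorname{tb}$ and rotation numbers $\operatorname{rot}$ are always computed in $S^3$. The zero section $\Lambda_0$ becomes the standard Legendrian unknot $S^3\cap\mathbb R^2$, with $\operatorname{tb}=-1$ and $\operatorname{rot}=0$.

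We quote three theorems about smooth knots. All three are also used in the original proof.

**(A) Bennequin [B].** *A Legendrian unknot $L$ in the standard $S^3$ satisfies $\operatorname{tb}(L)+|\operatorname{rot}(L)|\le-1$.*

**(B) Neuwirth [N].** *A two-component link in $S^3$ whose complement has abelian fundamental group is a Hopf link.*

**(C) Ding–Geiges [DG, §3].** *If an oriented Legendrian knot in $J$ is smoothly isotopic to $\Lambda_0$ in $J$ and has the same $\operatorname{tb}$ and $\operatorname{rot}$ as $\Lambda_0$, then it is Legendrian isotopic to $\Lambda_0$ in $J$.*

Statement (C) is a special case of their classification of Legendrian torus knots in $J$. We use it only for (b).

We also need the standard fact that inverses converge.

**Lemma 1.** *Let $f_k,f\colon U\to U'$ be open topological embeddings of 3-manifolds, with $f_k\to f$. Every compact set $E\subset f(U)$ lies in $f_k(U)$ for large $k$, and $f_k^{-1}\to f^{-1}$ uniformly on $E$.*

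*Proof.* Cover $f^{-1}(E)$ by finitely many closed unit coordinate balls $B$ whose doubles $2B$ lie in charts of $U$. On each $2B$, the map $g_k=f^{-1}f_k$ is defined for large $k$, and $\varepsilon_k=\sup_{2B}|g_k-\mathrm{id}|\to0$. Suppose that $\varepsilon_k\le1$ and $y\in B$. By Brouwer's theorem, the map $x\mapsto y+x-g_k(x)$ has a fixed point $x\in 2B$. This point satisfies $f_k(x)=f(y)$ and $|x-y|\le\varepsilon_k$. ∎

## 3. Limits preserve the contact framing

Call an open topological embedding $f\colon T_r\to J$ **admissible** if it restricts to an orientation-preserving homeomorphism of $\Lambda_0$ and is a limit of contact embeddings $f_k\colon T_r\to J$.

For every $r>0$, inclusion identifies $H_1(T_r\setminus\Lambda_0)$ with
$$H=H_1(J\setminus\Lambda_0)=\mathbb Z\lambda\oplus\mathbb Z\mu .$$
Here $\lambda=[\Lambda_c]$, for $c>0$, is the contact longitude, and $\mu$ is the positive meridian. An admissible map $f$ therefore induces a homomorphism $f_*\colon H\to H$.

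**Proposition 2.** *If $f=\lim f_k$ is admissible, then $f_*=\mathrm{id}$. Moreover, for large $k$, the oriented Legendrian knot $L_k=f_k(\Lambda_0)$ is smoothly isotopic to $\Lambda_0$ in $J$ and has $\operatorname{tb}=-1$ and $\operatorname{rot}=0$.*

*Proof.* Fix $s>0$ with $\overline{T_s}\subset f(T_r)$.

**Step 1: the knot type.** By convergence and Lemma 1, for large $k$ we have
$$L_k\subset T_{s/2}\subset T_s\subset f_k(T_r).$$
Consider the inclusions
$$T_s\setminus L_k\ \subset\ f_k(T_r)\setminus L_k\ \subset\ J\setminus L_k .$$
Their composition is a homotopy equivalence, since both outer spaces deformation retract radially onto $\overline{T_{s/2}}\setminus L_k$. The middle space is homeomorphic to $T_r\setminus\Lambda_0$, which has fundamental group $\mathbb Z^2$. So $\pi_1(J\setminus L_k)$ is a quotient of $\mathbb Z^2$.

By (B), $L_k\cup A$ is a Hopf link. In particular, $L_k$ is an unknot in $S^3$. Like $\Lambda_0$, it is isotopic in $J=S^3\setminus A$ to a meridian of $A$. The resulting isotopy from $L_k$ to $\Lambda_0$ respects orientations, because for large $k$ both knots represent the same generator of $H_1(J)$.

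**Step 2: the action on $H$.** Let $\ell\colon H\to\mathbb Z$ be the linking number with $\Lambda_0$. Then $\ell(\mu)=1$ and $\ell(\lambda)=\operatorname{tb}(\Lambda_0)=-1$.

The linking number of two disjoint loops is unchanged by uniformly small perturbations. So for any fixed loop $\gamma$ in $T_r\setminus\Lambda_0$,
$$\ell(f_*[\gamma])=\operatorname{lk}(L_k,f_k\circ\gamma)\qquad\text{for large }k.\tag{1}$$
If $\gamma$ is a positive meridian, the right side is $1$, because $f_k$ is an orientation-preserving embedding. If $\gamma=\Lambda_c$ with $0<c<r$, the right side is $\operatorname{tb}(L_k)$. Indeed, the loops $f_k\circ\Lambda_t$ with $0<t\le c$ all avoid $L_k$, and for small $t$ they are push-offs of $L_k$ in a direction transverse to the contact planes.

Since $f$ induces the identity on $H_1(T_r)=H_1(J)$, both $f_*\mu-\mu$ and $f_*\lambda-\lambda$ are multiples of $\mu$. Equation (1) determines these multiples:
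$$f_*\mu=\mu,\qquad f_*\lambda=\lambda+n\mu,\qquad\text{where } n=\operatorname{tb}(L_k)+1\text{ for all large }k.\tag{2}$$

**Step 3: $n=0$.** Since $L_k$ is an unknot, (A) gives $n\le0$. This conclusion holds for every admissible map. By Lemma 1, the map $f^{-1}|_{T_s}$ is admissible, and by (2) it sends $\lambda$ to $\lambda-n\mu$. Hence also $-n\le0$.

Thus $n=0$, so $f_*=\mathrm{id}$ and $\operatorname{tb}(L_k)=-1$. Now (A) forces $\operatorname{rot}(L_k)=0$. ∎

## 4. The twist: proof of (a)

Identify a neighbourhood of $\Lambda$ with $T_1$, so that $\Lambda=\Lambda_0$. Then $W=\varphi(T_1)$ is a neighbourhood of $K$ homeomorphic to an open solid torus.

Suppose that a smooth arc in $K$ is not Legendrian. Then it is transverse to $\xi$ at some interior point, and near that point $K$ coincides with the arc. The neighbourhood theorem gives local coordinates $(w,z)\in\mathbb C\times\mathbb R$, with $w=\rho e^{i\theta}$, in which
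$$\xi=\ker(dz+\rho^2d\theta)\qquad\text{and}\qquad K=\{w=0\}.$$
After a rescaling $(w,z)\mapsto(tw,t^2z)$, we may assume that the chart contains the cylinder $C=\{\rho\le1,\ |z|\le3\}$ and that $C\subset W$.

**Step 1: a contact map fixing $K$.** Choose a smooth nondecreasing function $\beta\colon\mathbb R\to\mathbb R$ with $\beta(z)=0$ for $z\le-1$ and $\beta(z)=2\pi$ for $z\ge1$. Define
$$\boxed{\ \tau(w,z)=\left(\frac{e^{-i\beta(z)}\,w}{\sqrt{1+\beta'(z)|w|^2}},\ z\right).\ }\tag{3}$$
This map is smooth. It is injective, because $\rho\mapsto\rho/\sqrt{1+\beta'\rho^2}$ is strictly increasing. It is a contact embedding, because
$$\tau^*(dz+\rho^2d\theta)=dz+\frac{\rho^2}{1+\beta'\rho^2}\,(d\theta-\beta'dz)=\frac{dz+\rho^2d\theta}{1+\beta'\rho^2}.$$
It fixes the axis pointwise, does not increase $\rho$, and is the identity where $|z|\ge1$.

Let $Q=\{\rho\le1,\ |z|\le1\}$, and let $S=\{\rho=1,\ |z|\le1\}$ be its side wall, which is disjoint from $K$. The open sets $\operatorname{int}C$ and $M\setminus Q$ cover $M\setminus S$. Use (3) on the first and the identity on the second. These agree on the overlap. The resulting map sends $Q\setminus S$ injectively into itself and fixes everything outside $Q$. We thus have a contact embedding
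$$\tau\colon M\setminus S\to M,\qquad \tau|_K=\mathrm{id},\qquad \tau(W\setminus S)\subset W .$$

**Step 2: $\tau$ must preserve the longitude.** Choose $0<r<1$ so that $\varphi(\overline{T_r})$ misses $S$. On $\overline{T_r}$ put
$$f=\varphi^{-1}\tau\varphi,\qquad f_k=\varphi_k^{-1}\tau\varphi_k .$$
The map $f$ takes values in $T_1$ and fixes $\Lambda_0$ pointwise. The contact embeddings $f_k$ are defined for large $k$, and by Lemma 1 they converge uniformly to $f$. In particular, they too eventually take values in $T_1\subset J$.

Thus $f|_{T_r}$ is admissible, and Proposition 2 gives $f_*\lambda=\lambda$. Writing $\gamma_c=\varphi\circ\Lambda_c$ and applying $\varphi$, we obtain
$$[\tau\circ\gamma_c]=[\gamma_c]\quad\text{in }H_1(W\setminus K),\qquad 0<c<r.\tag{4}$$

**Step 3: $\tau$ adds a meridian.** The loop $\gamma_0$ parametrises $K$. Let $I\subset S^1$ be the interval that it maps onto the segment $\{w=0,\ |z|\le2\}$. As $c\to0$, the loops $\gamma_c$ converge uniformly to $\gamma_0$. So for small $c>0$:

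- the path $\gamma_c|_I$ lies in $\operatorname{int}C\setminus K$ and has one endpoint in $\{z<-1\}$ and the other in $\{z>1\}$;
- the rest of $\gamma_c$ avoids $Q$, and is therefore fixed by $\tau$.

The paths $\gamma_c|_I$ and $\tau\circ\gamma_c|_I$ lie in $C\setminus K$ and have the same endpoints. By (3), the total changes of $\theta$ along them differ by $\pm2\pi$. Hence
$$[\tau\circ\gamma_c]-[\gamma_c]=\pm[\partial D]\quad\text{in }H_1(W\setminus K),\qquad\text{where } D=\{\rho\le1,\ z=0\}.$$

By (4), $\partial D$ then bounds a chain in $W\setminus K$. Subtracting this chain from $D$ gives a 2-cycle in $W$ whose intersection number with the loop $K$ is $\pm1$. This is impossible, since $H_2(W)=0$. The contradiction proves (a). ∎

## 5. Proof of (b)

By (a), the smooth knot $K$ is Legendrian. Orient $\Lambda$, and orient $K$ by means of $\varphi$. Identify a neighbourhood of $\Lambda$, and a neighbourhood of $K$ contained in $V$, with two copies of $T_1$, respecting these orientations.

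Choose $r<1$ so small that $\varphi$ maps $\overline{T_r}$ in the first copy into the second copy. The same then holds for $\varphi_k$ when $k$ is large. In these coordinates, $\varphi|_{T_r}$ is admissible. By Proposition 2 and (C), for large $k$ the knot $L=\varphi_k(\Lambda)\subset T_1$ is Legendrian isotopic in $J$ to $\Lambda_0=K$.

This isotopy has compact image, so $\delta_t$ carries it into $T_1$ for some small $t>0$. The result is a Legendrian isotopy in $T_1$ from $\delta_t(L)$ to $K$. The knots $\delta_u(L)$, for $t\le u\le1$, join $\delta_t(L)$ to $L$ inside $T_1$. Hence $L$ is Legendrian isotopic to $K$ inside $T_1\subset V$.

The isotopy extension theorem gives a contact isotopy of $M$, compactly supported in $V$, whose time-one map $\psi$ takes $\varphi_k(\Lambda)$ to $K$. The contactomorphism $\psi\circ\varphi_k$ takes $\Lambda$ to $K$. ∎
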